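\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{corl}[prop]{Corollary}

\title[$CI$-property for Cayley graphs of bounded valency]{$CI$-property for Cayley graphs of bounded valency over an elementary abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subset of a finite group is a \emph{$CI$-subset} if its Cayley graph determines it up to a group automorphism. We solve the isomorphism problem for Cayley graphs of valency less than $p^3$ over an elementary abelian $p$-group of odd order and arbitrary rank. We deduce that for $p\geq 13$ the least size of a non-$CI$-subset of such a group is exactly $\kappa(p)p^2$, where $\kappa(p)$ is the least number of planar equations over $\F_p$ that cannot be lifted modulo $p^2$. The number $\kappa(p)$ tends to infinity and is at most $2\log_2(p+1)+6$.
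\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a subset of a finite group $G$, and let $\cay(G,S)$ be its directed Cayley graph. If every $T\subseteq G$ with $\cay(G,T)\cong\cay(G,S)$ is the image of $S$ under an automorphism of $G$, then $S$ is a \emph{$CI$-subset}. The group $G$ is a \emph{$DCI$-group} if all its subsets have this property, and an \emph{$m$-$DCI$-group} if all subsets of size at most $m$ have it. Both classes are surveyed in~\cite{Li}.

The elementary abelian groups $C_p^n$ are the central case, and they have been studied with respect to two parameters. The first is the rank. The group $C_p^n$ is a $DCI$-group for $n\leq 5$, see~\cite{HM,FK}, whereas counterexamples of larger rank were found in~\cite{Now,M1,Sp,Som}. A recent account is given in~\cite{Pal}. The second parameter is the valency. Denote by $m(p)$ the least size of a non-$CI$-subset of an elementary abelian $p$-group of any rank, and by $m^{\pm}(p)$ the same minimum for inverse-closed subsets, that is, for undirected graphs. Li~\cite{Li98} determined the $m$-$DCI$ $p$-groups for $2\leq m\leq p+1$. For odd $p$, his theorem and the example of Somlai~\cite{Som} give
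$$p+1<m(p)\leq (2p+3)p^{p+1}.$$
All lower bounds that we know of are linear in $p$, and all upper bounds are superexponential.

Kov\'acs and Ryabov~\cite{KR} found a condition under which the $CI$-property passes from two Schur rings to their generalized wreath product. We show that below valency $p^3$ the $CI$-property can fail for only one reason, namely a linear dependence between several generalized wreath decompositions of the same graph. This leads to exact formulas for $m(p)$ and $m^{\pm}(p)$.

From now on $p$ is an odd prime and $G$ is a finite vector space over $\F_p$. For $t\in\F_p$, let $[t]$ be its representative in $\{0,\ldots,p-1\}$. Take a subspace $W\leq G$ and identify it with $\Z^k/p\Z^k$. Let $\tilde w_1,\ldots,\tilde w_s\in\Z^k$ have images $w_1,\ldots,w_s$ in $W$. Let $\xi_1,\ldots,\xi_s$ be linear forms on $G$ which vanish on $W$ and satisfy $\sum_j\xi_j(x)w_j=0$ for all $x\in G$. Then
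\begin{equation}\label{carry}
c(x)=x+\frac1p\sum_{j}[\xi_j(x)]\,\tilde w_j
\end{equation}
is a permutation of $G$, the last term being an integer vector read modulo $p$. We call $c$ a \emph{carry map}. It is \emph{admissible} for $S\subseteq G$ if, for every $j$, the set $S\setminus\ker\xi_j$ is a union of cosets of $\langle w_j\rangle$. This is the generalized wreath condition for the section $\ker\xi_j/\langle w_j\rangle$.

\begin{theo}\label{main}
Let $G$ be an elementary abelian $p$-group of odd order and $S,T\subseteq G$. Suppose that $|S|<p^3$, or that $S=-S$ and $|S|<2p^3$. Then $\cay(G,S)\cong\cay(G,T)$ if and only if $T=c(\varphi(S))$ for some $\varphi\in\aut(G)$ and some carry map $c$ admissible for $\varphi(S)$.
\end{theo}

A \emph{system of $N$ planar equations} consists of vectors $w_1,\ldots,w_s\in\F_p^k$ and equalities
$$\sum_j A_{ij}w_j=0,\qquad i=1,\ldots,N,$$
with $A_{ij}\in\F_p$, such that for each $i$ the vectors $w_j$ with $A_{ij}\neq0$ span a space of dimension at most~$2$. The system \emph{lifts} if there are integer vectors $\tilde w_j$ and integers $\tilde A_{ij}$, reducing to $w_j$ and $A_{ij}$, such that $\tilde A_{ij}=0$ whenever $A_{ij}=0$, and $\sum_j\tilde A_{ij}\tilde w_j\equiv0\pmod{p^2}$ for all~$i$. Let $\kappa(p)$ be the least $N$ for which some system, with any $s$ and $k$, does not lift. The prototype, in characteristic~$2$, is given by the seven lines of the Fano plane.

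\begin{theo}\label{valency}
For every prime $p\geq13$,
$$m(p)=\kappa(p)\,p^2\qquad\text{and}\qquad m^{\pm}(p)=2\kappa(p)\,p^2.$$
Moreover, $\kappa(p)\leq 2\log_2(p+1)+6$, and $\kappa(p)\to\infty$ as $p\to\infty$.
\end{theo}

Thus $m(p)=p^{2+o(1)}$, although $m(p)/p^2$ is unbounded. For $3\leq p\leq 11$ we obtain only the lower bound $m(p)\geq\min\{p,\kappa(p)\}p^2$. The method does not apply to $p=2$.

Section~2 collects facts on Schur rings and studies their rigid basic sets. In Section~3 we reduce the problem to connection sets built from points, lines and planes. Theorems~\ref{main} and~\ref{valency} are proved in Sections~4 and~5.

\section{Preliminaries}

Maps are written on the left, and $G_{right}$ is the group of translations of $G$. A \emph{flat} is a coset of a subspace, which is called its \emph{direction}. A \emph{plane} is a flat of dimension~$2$. For $X\subseteq G$, we denote its image in $G/L$ by $X/L$ and put
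$$D(X)=\langle X-X\rangle,\qquad \rad(X)=\{g\in G:X+g=X\}.$$
For a function $f$ between abelian groups, put
$$\Delta_xf(y)=f_y(x)=f(y+x)-f(y).$$
We say that $f$ is \emph{$x$-invariant} if $\Delta_xf=0$. We shall often use the identities
\begin{equation}\label{square}
f_{y+u}(x)-f_y(x)=f_{y+x}(u)-f_y(u),\qquad (fg)_y=f_{g(y)}\,g_y.
\end{equation}

\subsection{$p$-$S$-rings}

Let $P\leq\sym(G)$ be a $p$-group containing $G_{right}$. The orbits of the stabilizer $P_0$ are the \emph{basic sets} of a Schur ring ($S$-ring) $\A$ over $G$. All $S$-rings in this paper are of this form. A subgroup which is a union of basic sets is an \emph{$\A$-subgroup}. An element $z$ is \emph{thin} if $\{z\}$ is a basic set. The following facts are standard, see~\cite[Section~2]{FK}.

\begin{lemm}\label{basic}
Let $X$ be a basic set of $\A$.

$(1)$ The group $\aut(\A)$ is the $2$-closure of $P$, and it is a $p$-group. The size of $X$ is a power of $p$.

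$(2)$ The groups $\langle X\rangle$, $D(X)$ and $\rad(X)$ are $\A$-subgroups, and so are sums and intersections of $\A$-subgroups.

$(3)$ If $L\leq M$ are $\A$-subgroups, then the images of the basic sets contained in $M$ are the basic sets of an $S$-ring $\A_{M/L}$ of the same form. The groups $L$ and $M$ are joined by a chain of $\A$-subgroups in which all indices equal $p$.

$(4)$ The thin elements form a subgroup containing all $\A$-subgroups of order $p$. If $z$ is thin, then $X+z$ is a basic set.
\end{lemm}

By $(3)$ and $(4)$, a basic set $X\neq\{0\}$ lies in a nonzero coset of a subgroup of index $p$ in $\langle X\rangle$. This subgroup is $D(X)$. In particular, $X\neq-X$.

\subsection{Isomorphisms of $S$-rings}

By an \emph{isomorphism of $\A$} we mean a bijection $f$ from $G$ to a vector space over $\F_p$ such that $f(0)=0$ and $f_y(X)=f(X)$ for all $y\in G$ and all basic sets $X$. Equivalently, $f(0)=0$ and the regular group obtained by pulling back the translations along $f$ lies in $\aut(\A)$.

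In this case each $f_y$ is an isomorphism of $\A$, and $f_y^{-1}f_{y'}\in\aut(\A)_0$. If $L$ is an $\A$-subgroup, then $f(L)$ is a subgroup and $f(y+L)=f(y)+f(L)$. Thus $f$ induces isomorphisms of all sections $\A_{M/L}$. Also $f(\rad(X))=\rad(f(X))$, and $f(y+z)=f(y)+f(z)$ for thin $z$.

\begin{lemm}[{\cite{HM}, see also \cite{FK}}]\label{rank4}
If $\dim G\leq4$ and $Q\leq\sym(G)$ is a $2$-closed group containing $G_{right}$, then all regular elementary abelian subgroups of $Q$ are conjugate in~$Q$.
\end{lemm}

Until the end of this section, $f$ is an isomorphism of $\A$ and $X$ is a basic set.

\begin{lemm}\label{thin}
If $f_{y+x}(v)-f_y(v)=f(z)$, where $x\in X$ and $z$ is thin, then $z\in\rad(X)$.
\end{lemm}

\begin{proof}
By~\eqref{square}, $f_y(x+z)=f_y(x)+f(z)=f_{y+v}(x)\in f(X)$. Hence $x+z\in X$, and the basic sets $X+z$ and $X$ coincide.
\end{proof}

Let $\psi$ be a nonzero linear form on $D=D(X)$ whose kernel is an $\A$-subgroup. All elements of $D/\ker\psi$ are thin. So there is a linear form $\psi'$ on $f(D)$ such that $\psi'f_y=\psi$ on $D$ for every $y$. Consequently,
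\begin{equation}\label{level}
\psi'(f(x_1)-f(x_2))=\psi(x_1-x_2),\qquad x_1,x_2\in X.
\end{equation}
We say that a permutation $g$ preserving $X$ has \emph{shift} $t$ if $\psi(g(x)-x)=t$ for all $x\in X$. Shifts add under composition. Every $g\in\aut(\A)_0$ has a shift, by~\eqref{level} applied to $g$ with $\psi'=\psi$. The \emph{twist} of $f$ with respect to $(X,\psi)$ is the function $\beta:G\to\F_p$ which assigns to $y$ the shift of $f^{-1}f_y$. By~\eqref{level},
\begin{equation}\label{twist}
\beta(y)=\psi'(f_y(x)-f(x))\qquad\text{for every }x\in X.
\end{equation}

\subsection{Rigid basic sets}

We call $X$ \emph{rigid} if every isomorphism of $\A_{\langle X\rangle}$ is linear. In this case $f_{y+u}$ and $f_y$ agree on $\langle X\rangle$ for all $y\in G$ and $u\in\langle X\rangle$.

The next proof uses a Frattini argument as in~\cite[Section~3]{FK}, and the correspondence between regular abelian affine groups and commutative rings from~\cite{CDS}.

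\begin{lemm}\label{rigid}
The set $X$ is rigid in each of the following cases:

$(1)$ $\rad(X)=0$ and $\dim D(X)\leq3$;

$(2)$ for some $\A$-subgroup $L\leq D(X)$, the set $X/L$ is rigid and $|X/L|=|X|$.
\end{lemm}

\begin{proof}
We may assume that $G=\langle X\rangle$ and $P=\aut(\A)$. In Case~$(2)$, for $x\in X$ the elements $f_y(x)$ and $f(x)$ of $f(X)$ are congruent modulo $f(L)$, and hence equal. Since $X$ spans $G$, the map $f$ is linear.

In Case~$(1)$, we have $\dim G\leq4$. Put $K=P\cap\aut(G)$. Then $N=G_{right}K$ is the normalizer of $G_{right}$ in $P$. Let $Q\leq P$ be the $2$-closure of $N$. Lemma~\ref{rank4} and the Frattini argument give $N_P(Q)\leq QN=Q$. As $P$ is a $p$-group, $Q=P$, and so $X$ is a $K$-orbit. If $N=P$, then $G_{right}$ is the only regular elementary abelian subgroup of $P$ by Lemma~\ref{rank4}, and $X$ is rigid.

Assume that $N<P$. Conjugating $G_{right}$ by an element of $N_P(N)\setminus N$, we obtain a regular abelian normal subgroup $H\neq G_{right}$ of $N$. Write the element of $H$ taking $0$ to $y$ as
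$$x\mapsto x+y+x\cdot y.$$
The product $x\cdot y$ is not identically zero. It is linear in $x$, symmetric because $H$ is abelian, and $K$-equivariant because $K$ normalizes $H$. Let $I$ be the span of all products. The translation by $x\cdot y$ lies in $[G_{right},H]\leq H$, and hence $I\cdot G=0$.

The maps $x\mapsto x+x\cdot y$ belong to $K$. So $x+x\cdot G\subseteq X$ for $x\in X$. The subspaces $x\cdot G$, $x\in X$, form one $K$-orbit. They are nonzero, and their intersection lies in $\rad(X)=0$. Hence there are at least $p\geq3$ of them, and $\dim I>\dim(x\cdot G)$. If $\dim(x\cdot G)\geq2$, then $\dim I\geq3$ and $\dim G/I\geq2$, which is impossible.

So these subspaces are one-dimensional and $\dim I\geq2$. Choose $x_1,x_2,x_3\in X$ giving distinct subspaces, and $x_i'\in X$ with $x_i\cdot x_i'\neq0$. Then $x_i'\cdot G=x_i\cdot G$, whence $x_j\cdot x_i'=0$ for $j\neq i$. Thus $x_1,x_2,x_3$ are independent modulo $I$, and again $\dim G\geq5$, a contradiction.
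\end{proof}

\begin{lemm}\label{parabola}
Suppose that $|X|=p$ and $\dim D(X)=2$. Then $X$ is rigid. If $\beta$ is the twist of $f$ with respect to $(X,\psi)$ and $v\in D(X)\setminus\ker\psi$, then there is a nonzero $z\in\ker\psi$ such that $f^{-1}f_y(v)=v+\beta(y)z$ for all $y$.
\end{lemm}

\begin{proof}
The set $X$ is not a line, so $\rad(X)=0$ and Lemma~\ref{rigid} applies. The $p$-group $\aut(\A_{\langle X\rangle})_0$ is linear, and hence acts faithfully on $X$. It is therefore generated by an element $\sigma$ of order $p$. Since one orbit of $\sigma$ spans $\langle X\rangle$, this element is a single Jordan block of size~$3$. The images of $\sigma-1$ and $(\sigma-1)^2$ are $D(X)$ and $\ker\psi$. So we may choose $\sigma$ with shift~$1$, and take $z=\sigma(v)-v$.
\end{proof}

\begin{lemm}\label{plane}
Let $X$ be rigid, and let $x'$ belong to a basic set $X'$ with $|X'|\leq p^2$. If $f_{y+x'}$ and $f_y$ differ on $X$ for some $y$, then $X'$ is a plane and $D(X')\leq D(X)$.
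\end{lemm}

\begin{proof}
Put $M=\langle X\rangle$. The restriction $\sigma$ of $f_y^{-1}f_{y+x'}$ to $M$ is a nontrivial linear automorphism of $\A_M$. Put $E=(\sigma-1)M\leq D(X)$. If $\dim E=1$, then $\sigma(u)=u+\xi(u)w$ for a linear form $\xi$ with $\xi(w)=0$. But then $u\mapsto u+\xi(u)^2w$ is a nonlinear automorphism of $\A_M$. Therefore $\dim E\geq2$. By~\eqref{square},
$$f_{y+u}(x')=f_y(x')+f_y(\sigma(u)-u),\qquad u\in M.$$
So $f(X')$ contains a coset of $f_y(E)$, and equals this coset because $|X'|\leq p^2$. It follows that $\rad(X')=E$ and that $X'$ is a coset of $E$.
\end{proof}

\section{Reduction to flat basic sets}

A function $f$ is \emph{odd} if $f(-x)=-f(x)$, and \emph{even} if $f(-x)=f(x)$.

\begin{prop}\label{flat}
Let $S$ span $G$ and satisfy the hypothesis of Theorem~\ref{main}, and let $\cay(G,S)\cong\cay(G,T)$. Then there are an $S$-ring $\A$ over $G$ and an odd isomorphism $f:G\to G$ of $\A$ such that $f(S)=T$, and $S$ is a union of basic sets each of which is a flat of dimension at most~$2$.
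\end{prop}

The proof occupies this section. We say that $f\in\sym(G)_0$ \emph{respects} a partition $\X$ of $S$ if $f_y(X)=f(X)$ for all $X\in\X$ and $y\in G$. There are pairs $(f,\X)$ with this property and with $f(S)=T$. Choose one for which $|\X|$ is largest.

Let $\Gamma=\bigcap_{X\in\X}\aut(\cay(G,X))$, and let $P$ be a Sylow $p$-subgroup of $\Gamma$ containing $G_{right}$. Denote the corresponding $S$-ring by $\A$. Since $\Gamma$ is $2$-closed, $P=\aut(\A)$ by Lemma~\ref{basic}. We are free to replace $f$ by $fg$ with $g\in\Gamma_0$. As $f^{-1}G_{right}f\leq\Gamma=\Gamma_0G_{right}$, Sylow's theorem allows us to assume that $f^{-1}G_{right}f\leq P$. Then $f$ is an isomorphism of $\A$. By maximality, $\X$ consists of basic sets. They have size at most $p^2$; in the case $S=-S$ we use that $X\neq-X$ for $X\neq\{0\}$.

Let $\iota(x)=-x$. Both $\iota$ and $f^{-1}\iota f$ map every orbit of $P$ on pairs to its transpose. So these two involutions lie in the group $P_0\langle\iota\rangle$, and they are conjugate by an element of $P_0$. After one more replacement, we may assume that $f$ is odd.

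Assume that some $X\in\X$ is not a flat. We shall modify $f$ so that it respects a finer partition.

Put $D=D(X)$. Let $L\leq D$ be an $\A$-subgroup which is maximal subject to $X+L\neq X+D$. Then $\rad(X/L)=0$. Take an $\A$-subgroup $L_1$ with $L<L_1\leq D$ and $|L_1/L|=p$. The $p$ translates of $X/L$ by $L_1/L$ are disjoint and cover $(X+D)/L$. Hence $|X/L|=|D/L|/p$, and $L_1/L$ contains all thin elements of $D/L$. Since $D(X/L)=D/L\neq0$, we have $|X/L|>1$. Thus
$$\dim D/L\in\{2,3\},$$
and $X/L$ is rigid by Lemma~\ref{rigid}.

Choose a nonzero linear form $\psi$ on $D$ whose kernel is an $\A$-subgroup containing $L_1$. Then
\begin{equation}\label{kill}
\psi(z)=0\quad\text{for every thin }z\in D.
\end{equation}
Let $\beta$ be the twist of $f$ with respect to $(X,\psi)$. Since $X/L$ is rigid, $\beta$ is $\langle X\rangle$-invariant. It is also even, because $f_{-y}(x)=-f_y(-x)\equiv f_y(x)\pmod{f(L)}$ for $x\in X$. We call an element $x'\in S$ \emph{active} if $\Delta_{x'}\beta\neq0$.

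\begin{lemm}\label{active}
If $x'\in X'\in\X$ is active, then $X'$ is a plane and $D(X')\leq D$.
\end{lemm}

\begin{proof}
For some $y$, the maps $f_{y+x'}$ and $f_y$ differ on $X$ even modulo $f(L)$. If $\dim D/L=3$, then $|X/L|=p^2=|X|$. So $X$ is rigid by Lemma~\ref{rigid}, and Lemma~\ref{plane} applies.

Let $\dim D/L=2$ and put $D'=D(X')$. Lemma~\ref{plane}, applied to $\A_{G/L}$, shows that
\begin{equation}\label{onto}
|X'/L|=|X'|=p^2\qquad\text{and}\qquad D'+L=D.
\end{equation}
This holds for the basic set of every active element. If $D'\cap L=0$, we are done. Assume the contrary. For the rest of this proof we factor out an $\A$-subgroup of index $p$ in $D'\cap L$; the function $\beta$ and the equalities~\eqref{kill} and~\eqref{onto} pass to the quotient. Now $Z'=D'\cap L$ has order $p$ and $\dim D'=3$.

Fix $v\in D'\setminus\ker\psi$. By Lemma~\ref{parabola}, the value $\beta(y)$ is determined by $f_y(v)$. So $f_y(v)$ is not $x'$-invariant as a function of $y$, and $X'$ is not rigid. By Lemma~\ref{rigid}, the group $Z=\rad(X')$ is nontrivial. It has order $p$ because $X'$ is not a flat, and $Z\neq Z'$ by~\eqref{onto}. The elements of $Z+Z'$ are thin, so $Z+Z'=D'\cap\ker\psi$ by~\eqref{kill}.

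Let $\beta'$ be the twist of $f$ with respect to $(X',\psi|_{D'})$. The set $X'/Z$ satisfies the hypothesis of Lemma~\ref{parabola}, and so it is rigid. Together with~\eqref{square} and~\eqref{twist}, this gives
\begin{equation}\label{sym}
\Delta_{x'}\beta'=0\qquad\text{and}\qquad\Delta_{x'}\beta=\Delta_x\beta'\quad(x\in X).
\end{equation}
Applying Lemma~\ref{parabola} to both $X/L$ and $X'/Z$, we find generators $z$ of $Z$ and $z'$ of $Z'$ such that
$$f^{-1}f_y(v)=v+\beta(y)z+\beta'(y)z',\qquad y\in G.$$

We claim that $\Delta_{x''}\Delta_{x'}\beta=0$ for every $x''\in S$. We may assume that $x''$ is active; let $X''$ be its basic set. By Lemma~\ref{thin},
$$\Delta_{x''}\beta(y)\,z+\Delta_{x''}\beta'(y)\,z'\in\rad(X''),\qquad y\in G.$$
On the other hand, $z'\notin\rad(X'')$ by~\eqref{onto} for $X''$. Therefore $\Delta_{x''}\beta'=t\Delta_{x''}\beta$ for some $t\in\F_p$. If $t\neq0$, the claim follows from the first equality in~\eqref{sym}. If $t=0$, it follows from the second.

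Since $S$ spans $G$, the function $\Delta_{x'}\beta$ is constant. Twice this constant equals $\beta(x')-\beta(-x')=0$. So $x'$ is not active, a contradiction.
\end{proof}

Let $\mathcal E$ be the set of directions of those planes in $\X$ which contain an active element. For $E\in\mathcal E$, let $G_E$ be the span of the planes in $\X$ with direction $E$, and let $U_E$ be the span of all other members of $\X$. Then $G=G_E+U_E$ and $E\leq D\leq\langle X\rangle\leq U_E$.

\begin{lemm}\label{split}
We have $\beta=\sum_{E\in\mathcal E}\beta_E$, where $\beta_E$ is $U_E$-invariant, $\beta_E(0)=0$, and $\beta-\beta_E$ is $G_E$-invariant.
\end{lemm}

\begin{proof}
Let $x_1,x_2$ be active elements whose planes have distinct directions $E_1,E_2$. The values of $\Delta_{x_1}\Delta_{x_2}f$ lie in $f(E_1\cap E_2)$. The $\A$-subgroup $E_1\cap E_2$ has order at most $p$, so $\psi$ vanishes on it by~\eqref{kill}. Hence $\Delta_{x_1}\Delta_{x_2}\beta=0$ by~\eqref{twist}.

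It follows that $\Delta_a\Delta_u\beta=0$ for all $a\in G_E$ and $u\in U_E$. Thus $\beta(a+u)=\beta(a)+\beta(u)$. On $G_E\cap U_E$ the function $\beta$ is additive and even, and hence zero. Therefore $\beta_E(a+u)=\beta(a)$ is a well-defined function with the stated invariance properties. The difference $\beta-\sum_E\beta_E$ is invariant under all elements of $S$, so it is zero.
\end{proof}

We now remove each summand $\beta_E$ by acting independently on the cosets of $U_E$. This is the usual construction of automorphisms of a generalized wreath product, cf.~\cite{EP}.

\begin{lemm}\label{untwist}
For every $E\in\mathcal E$ there is $\gamma\in\Gamma_0$ such that, for all $u\in G$, we have $\gamma(u)\in u+E$ and $\gamma_u$ has shift $-\beta_E(u)$.
\end{lemm}

\begin{proof}
Choose an active element $x'$ whose plane has direction $E$, and $y\in G$ with $t=\Delta_{x'}\beta(y)\neq0$. Put $g=f_y^{-1}f_{y+x'}\in P_0$. By~\eqref{square}, $f_{y+x'}(u)-f_y(u)\in f(E)$, so $g(u)\in u+E$ for all $u$. Again by~\eqref{square}, $f_{y+g(u)}\,g_u=f_{y+x'+u}$. Hence the shift of $g_u$ is
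$$\beta(y+x'+u)-\beta(y+g(u))=\Delta_{x'}\beta(y+u).$$
By Lemma~\ref{split}, this equals $t$ for all $u\in U_E$.

Choose representatives $a$ of the cosets of $U_E$, including $0$, and define
$$\gamma(a+u)=a+g^{[-\beta_E(a)/t]}(u),\qquad u\in U_E.$$
For $Y\in\X$ with $Y\subseteq U_E$, the permutation $\gamma$ preserves $\cay(G,Y)$, because $g$ does and no arc joins distinct cosets of $U_E$. Every other $Y\in\X$ is a coset of $E$. Then $\gamma$ preserves $\cay(G,Y)$ because it fixes each coset of $E$. So $\gamma\in\Gamma_0$, and its shifts are as required.
\end{proof}

Let $\gamma$ be the product of the permutations from Lemma~\ref{untwist} over all $E\in\mathcal E$. Each factor fixes all cosets of $D$, and each $\beta_E$ is $D$-invariant. So $\gamma_u$ has shift $-\beta(u)$ by~\eqref{square}. Therefore
$$f^{-1}(f\gamma)_u=f^{-1}f_{\gamma(u)}\,\gamma_u$$
has shift $0$ for every $u\in G$. This means that $f\gamma$ respects the partition obtained from $\X$ by cutting $X$ along the cosets of $\ker\psi$. That partition is strictly finer than $\X$, and $f\gamma(S)=T$. This contradiction proves Proposition~\ref{flat}.

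\section{Proof of Theorem~\ref{main}}

The sufficiency holds for every valency.

\begin{lemm}\label{suff}
If a carry map $c$ is admissible for $S$, then it is an isomorphism from $\cay(G,S)$ to $\cay(G,c(S))$.
\end{lemm}

\begin{proof}
Let $x\in S$ and $y\in G$. Write $[\xi_j(x+y)]=[\xi_j(x)]+[\xi_j(y)]-p\varepsilon_j$. Then $\varepsilon_j\in\{0,1\}$, and $\varepsilon_j=0$ if $\xi_j(x)=0$. Since all the forms vanish on $W$, admissibility gives $x-\sum_j\varepsilon_jw_j\in S$. Hence
$$c(x+y)-c(y)=c(x)-\sum_j\varepsilon_jw_j=c\Bigl(x-\sum_j\varepsilon_jw_j\Bigr)\in c(S).\qedhere$$
\end{proof}

The next lemma extracts a carry map from an isomorphism with flat basic sets.

\begin{lemm}\label{periods}
Let $f:G\to G$ be odd. Let the vectors $a_i$, $i\in I$, span $G$, and let $E_i\leq G$ be subspaces of dimension at most $2$ such that $f_y(a_i)\in f(a_i)+E_i$ for all $y$. Let $w_1,\ldots,w_s$ represent the one-dimensional subspaces of $\sum_iE_i$, and put
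$$\Lambda=\Bigl\{u\in\Z^I:\sum_iu_ia_i=0\Bigr\}.$$
Then there is an integer matrix $A=(A_{ij})$, with $A_{ij}=0$ unless $w_j\in E_i$, such that for every $u\in\Lambda$ all entries of $uA$ are divisible by $p$ and
\begin{equation}\label{per}
\sum_iu_if(a_i)=\sum_j\frac{(uA)_j}{p}\,w_j.
\end{equation}
\end{lemm}

\begin{proof}
Let $e_i$ be the standard basis of $\Z^I$. For $t\in\Z^I$ and $J\subseteq I$, write $t_J=\sum_{i\in J}t_ie_i$. The function
$$F(t)=f\Bigl(\sum_it_ia_i\Bigr)-\sum_it_if(a_i)$$
is odd, and the values of $\Delta_{e_i}F$ lie in $E_i$. By inclusion and exclusion, $F=\sum_{J\neq\varnothing}F^J$, where
$$F^J(t)=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}F(t_{J'})=\Bigl(\prod_{i\in J}\Delta_{t_ie_i}\Bigr)F(0).$$
The function $F^J$ is odd, depends only on $t_J$, and takes values in $\bigcap_{i\in J}E_i$. Expand it in a basis of this intersection chosen among the $w_j$. Collecting terms, we obtain
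$$F=\sum_j\Phi_jw_j,$$
where $\Phi_j:\Z^I\to\F_p$ is odd and depends only on the coordinates in $I_j=\{i:w_j\in E_i\}$. We shall correct these functions so that they become additive on $\Lambda$.

Partition $I$ into classes $C$ according to the subspace $E_i$. Each $I_j$ is a union of classes. If $i$ and $i'$ lie in distinct classes, then $\dim(E_i\cap E_{i'})\leq1$, so at most one $I_j$ contains both. For $u\in\Lambda$ the function $\Delta_uF$ is constant. Hence $\sum_j(\Delta_{e_i}\Delta_{e_{i'}}\Delta_u\Phi_j)w_j=0$. At most one term of this sum can be nonzero, so all of them vanish. It follows that
\begin{equation}\label{sep}
\Delta_u\Phi_j(t)=\Phi_j(u)+\sum_CB_{j,C}(u,t),\qquad u\in\Lambda,\ t\in\Z^I,
\end{equation}
where $B_{j,C}(u,t)=\Phi_j(u+t_C)-\Phi_j(u)-\Phi_j(t_C)$. Note that $\sum_jB_{j,C}w_j=0$, and that $B_{j,C}=0$ unless $C\subseteq I_j$.

Fix $B=B_{j,C}$. Take the identity $\Delta_{u+u'}\Phi_j(t)=\Delta_u\Phi_j(u'+t)+\Delta_{u'}\Phi_j(t)$ at $t_C$, and subtract the same identity at $0$. By~\eqref{sep}, this gives
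$$B(u+u',t)+B(u,u')=B(u,u'+t)+B(u',t).$$
So $B$ is a $2$-cocycle on $\Lambda$. Consequently, $B(u,u')-B(u',u)$ is biadditive, and it does not change when both arguments are negated. But $B(-u,-u')=-B(u,u')$ and $p$ is odd. Therefore $B$ is symmetric on $\Lambda$.

In particular, $B(u,u')$ depends only on $u_C$ and $u'_C$. Thus $B$ is a symmetric cocycle on the free abelian group $\Lambda_C=\{u_C:u\in\Lambda\}$. The abelian extension defined by it splits. Hence there is a unique function $g_{j,C}:\Lambda_C\to\F_p$, vanishing on a fixed basis of $\Lambda_C$, such that
$$B_{j,C}(u,u')=g_{j,C}(u_C+u_C')-g_{j,C}(u_C)-g_{j,C}(u_C').$$
By uniqueness, $\sum_jg_{j,C}w_j=0$, and $g_{j,C}=0$ unless $C\subseteq I_j$.

By~\eqref{sep}, the function $\pi_j(u)=\sum_Cg_{j,C}(u_C)-\Phi_j(u)$ is additive on $\Lambda$. It depends only on $u_{I_j}$, and
$$\sum_j\pi_j(u)w_j=-F(u)=\sum_iu_if(a_i).$$
Regard $p\pi_j$ as a homomorphism from the projection of $\Lambda$ in $\Z^{I_j}$ to $\Z/p^2\Z$. This projection contains $p\Z^{I_j}$, so $p\pi_j$ vanishes on $p^2\Z^{I_j}$. Since the ring $\Z/p^2\Z$ is self-injective, $p\pi_j$ extends to a homomorphism $u\mapsto\sum_{i\in I_j}u_iA_{ij}$ on $\Z^{I_j}$. This defines the required matrix.
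\end{proof}

We can now prove the necessity in Theorem~\ref{main}. Let $\cay(G,S)\cong\cay(G,T)$. The components of these graphs are isomorphic, so after a linear change of $T$ we have $\langle S\rangle=\langle T\rangle$. Automorphisms and carry maps of this subspace extend to $G$. Therefore we may assume that $S$ and $T$ span $G$.

Take $\A$ and $f$ from Proposition~\ref{flat}, and let $\X$ be the set of basic sets in $S$. For each $X\in\X$ we form the following pairs $(a_i,E_i)$:

$(1)$ the pair $(a,f(D(X)))$ for one element $a\in X$;

$(2)$ if $D(X)\neq0$, the pair $(z,0)$ for one nonzero thin $z\in D(X)$;

$(3)$ if $X$ is a plane, the pair $(v,\langle f(z)\rangle)$ for one $v\in D(X)\setminus\langle z\rangle$.

\noindent In each case the basic set of $a_i$ is mapped into $f(a_i)+E_i$. So Lemma~\ref{periods} provides a matrix $A$. Taking $u=pe_i$ in~\eqref{per}, we obtain
\begin{equation}\label{rows}
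\sum_jA_{ij}w_j=0,\qquad i\in I.
\end{equation}
In particular, if $\dim E_i\leq1$, then row $i$ of $A$ is divisible by $p$.

Identify $W=\sum_iE_i=\sum_Xf(D(X))$ with $\Z^k/p\Z^k$, and choose \emph{arbitrary} integer vectors $\tilde w_j$ reducing to $w_j$. Put
\begin{equation}\label{di}
d_i=\frac1p\sum_jA_{ij}\tilde w_j\in W.
\end{equation}
Replacing the entries of $A$ by their least nonnegative residues changes $d_i$ by an element of $E_i$. Hence $d_i\in E_i$ whenever $\dim E_i\leq1$.

By~\eqref{per}, there is a linear map $\varphi:G\to G$ with $\varphi(a_i)=f(a_i)-d_i$ for all $i$. The pairs $(2)$ and $(3)$ show that $\varphi(D(X))=f(D(X))$. If $i$ is the index of the pair $(1)$ for $X$, then
\begin{equation}\label{image}
\varphi(X)=f(X)-d_i.
\end{equation}
The image of $\varphi$ contains $W$, and hence $T$. So $\varphi\in\aut(G)$.

Since $p$ divides $uA$ for $u\in\Lambda$, there are linear forms $\xi_j$ on $G$ with $\xi_j(\varphi(a_i))=A_{ij}\bmod p$. They vanish on $W$, because the rows of the pairs $(2)$ and $(3)$ are divisible by $p$. By~\eqref{rows}, $\sum_j\xi_j(x)w_j=0$ for all $x$. Thus~\eqref{carry} defines a carry map $c$.

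On the flat~\eqref{image}, whose direction is $E_i$, the form $\xi_j$ has the constant value $A_{ij}\bmod p$. This value is nonzero only if $w_j\in E_i$. Hence $c$ is admissible for $\varphi(S)$, and $c(\varphi(X))=\varphi(X)+d_i=f(X)$. Therefore $c(\varphi(S))=T$, which proves Theorem~\ref{main}.

\section{Proof of Theorem~\ref{valency}}

Given a system of planar equations, let $E_i$ be the span of the vectors occurring in equation~$i$. Changing the lifts of the nonzero coefficients changes $\frac1p\sum_j\tilde A_{ij}\tilde w_j$ by an arbitrary element of $E_i$. So the system lifts if and only if the vectors $\tilde w_j$ can be chosen so that
\begin{equation}\label{lift}
\frac1p\sum_j[A_{ij}]\,\tilde w_j\in E_i\qquad\text{for all }i,
\end{equation}
where the left-hand side is read modulo $p$. Adding or deleting a zero equation, or a scalar multiple of another equation, does not affect this property. A system lifts if it lifts inside the span of the vectors occurring in it.

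\subsection{The lower bound}

\begin{prop}\label{lower}
Let $S$ be a non-$CI$-subset satisfying the hypothesis of Theorem~\ref{main}. Then $S$ contains $\kappa(p)$ pairwise disjoint planes, and $2\kappa(p)$ such planes if $S=-S$. Consequently, for every odd prime $p$,
$$m(p)\geq\min\{p,\kappa(p)\}\,p^2\qquad\text{and}\qquad m^{\pm}(p)\geq2\min\{p,\kappa(p)\}\,p^2.$$
\end{prop}

\begin{proof}
Choose $T$ with $\cay(G,T)\cong\cay(G,S)$ which is not a linear image of $S$, and keep the notation from the proof of Theorem~\ref{main}. The equalities~\eqref{rows} form a system of planar equations, and only the planes in $\X$ give nonzero equations.

If this system lifts, choose the vectors $\tilde w_j$ in~\eqref{di} according to~\eqref{lift}. Then each $d_i$ in~\eqref{image} lies in the direction of $f(X)$, and so $\varphi(S)=T$, a contradiction. Hence $\X$ contains at least $\kappa(p)$ planes.

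If $S=-S$, the planes in $\X$ come in pairs $X\neq-X$. The two equations of a pair differ only by sign, because the forms $\xi_j$ are linear. So there are at least $\kappa(p)$ pairs.
\end{proof}

\subsection{The upper bound}

As in~\cite{M1,Sp,Som}, our example is a union of flats in a space $U\oplus W$, and the isomorphism has the form $u+w\mapsto u+w+r(u)$. Here $r$ comes from a carry map, and this allows the flats to be planes.

\begin{prop}\label{upper}
If $\kappa(p)<p$, then $m(p)\leq\kappa(p)p^2$ and $m^{\pm}(p)\leq2\kappa(p)p^2$.
\end{prop}

\begin{proof}
Take a system of $N=\kappa(p)$ planar equations which does not lift. By minimality, the rows $a_1,\ldots,a_N\in\F_p^s$ of its matrix are nonzero and pairwise nonproportional. We may assume that its vectors $w_j$ lie in $W=\F_p^k=\sum_iE_i$. Put
$$U=\langle a_1,\ldots,a_N\rangle,\qquad G=U\oplus W,\qquad S=\bigcup_i(a_i+E_i).$$
Let $\xi_j$ be the $j$th coordinate on $U$, extended by zero on $W$, and choose any lifts $\tilde w_j$. The carry map~\eqref{carry} is admissible for $S$. Write it as $c(u+w)=u+w+r(u)$. By Lemma~\ref{suff}, $\cay(G,S)\cong\cay(G,T)$, where
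$$T=\bigcup_i(a_i+r(a_i)+E_i).$$
The same map is an isomorphism for the sets $S\cup-S$ and $T\cup-T$.

Assume that some $\varphi\in\aut(G)$ maps $S\cup-S$ to $T\cup-T$. The set $\{\pm a_1,\ldots,\pm a_N\}$ contains no affine line: a line avoiding $0$ has $p$ pairwise nonproportional points, and $N<p$. Hence the maximal flats in $S\cup-S$ and in $T\cup-T$ are $\pm(a_i+E_i)$ and $\pm(a_i+r(a_i)+E_i)$, respectively. The map $\varphi$ takes the first family onto the second. So $\varphi(W)=W$, and $\varphi(U)$ is a complement to $W$ which meets every flat $a_i+r(a_i)+E_i$.

This complement is the graph of a linear map $u\mapsto\sum_j\xi_j(u)v_j$, where $v_j\in W$. Thus $r(a_i)-\sum_jA_{ij}v_j\in E_i$ for all $i$. If $\tilde v_j$ are integer lifts of $v_j$, then the vectors $\tilde w_j-p\tilde v_j$ satisfy~\eqref{lift}, a contradiction. Therefore neither $S$ nor $S\cup-S$ is a $CI$-subset.
\end{proof}

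\subsection{The number $\kappa(p)$}

The configuration in the next proof follows Brylawski's construction~\cite{Br} of small matroids with a prescribed characteristic.

\begin{lemm}\label{log}
We have $\kappa(p)\leq2\lfloor\log_2(p+1)\rfloor+6$.
\end{lemm}

\begin{proof}
Put $h=\lfloor\log_2(p+1)\rfloor$ and $b_t=\lfloor(p+1)/2^{h-t}\rfloor$. Then $b_0=1$, $b_{h-1}=(p+1)/2$, and $b_{t+1}=2b_t+\varepsilon_t$ with $\varepsilon_t\in\{0,1\}$. Consider the $2h+6$ points
$$e_1,\ e_2,\ e_3,\quad e=(1,1,1),\quad q=(1,1,0),\quad(1,0,1),$$
$$u_t=(0,1,b_t),\quad v_t=(1,2,b_t)\qquad(0\leq t<h)$$
of the projective plane over $\F_p$, together with all lines joining them.

We claim that these points and lines cannot be lifted to $\Z/p^2\Z$ with all incidences preserved. Over this ring, two points with distinct reductions lie on a unique line, and dually. In any lift, a projective transformation makes the first four points equal to the displayed integer vectors. Writing $xy$ for the line through $x$ and $y$, we have
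\begin{gather*}
q=e_1e_2\cap e_3e,\qquad(1,0,1)=e_1e_3\cap e_2e,\qquad u_0=e_2e_3\cap e_1e,\qquad v_0=e_2e\cap u_0q,\\
v_{t+1}=e_3v_0\cap u_t(1,0,\varepsilon_t),\qquad u_{t+1}=e_2e_3\cap v_{t+1}q.
\end{gather*}
These equalities hold for the integer vectors modulo $p^2$, and in each of them the two lines are distinct modulo $p$. By induction, every lifted point is given by its displayed integer vector. But $\det(e_1,u_{h-1},v_0)=-p$. So these three points are collinear modulo $p$ and not modulo $p^2$, which proves the claim.

Let $x_i$ and $w_j$ be coordinate vectors of the points and the lines. For integer lifts and an incident pair $(i,j)$, write the dot product $\tilde x_i\cdot\tilde w_j$ as $p\,t_{ij}$. Changing the lifts by $p\alpha_i$ and $p\beta_j$ adds $\alpha_i\cdot w_j+x_i\cdot\beta_j$ to $t_{ij}$ modulo $p$. By the claim, no such change makes all $t_{ij}$ zero. By linear duality, there are $A_{ij}\in\F_p$, supported on the incident pairs, such that
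$$\sum_jA_{ij}w_j=0,\qquad\sum_iA_{ij}x_i=0,\qquad\sum_{i,j}A_{ij}t_{ij}\neq0.$$
The last sum does not depend on the lifts.

The equalities $\sum_jA_{ij}w_j=0$ form a system of $2h+6$ planar equations, since the vectors in equation $i$ are orthogonal to $x_i$. A lift of this system would give $p\sum\tilde A_{ij}t_{ij}=\sum\tilde A_{ij}\,\tilde x_i\cdot\tilde w_j\equiv0\pmod{p^2}$. Hence the system does not lift.
\end{proof}

\begin{lemm}\label{infty}
We have $\kappa(p)\to\infty$ as $p\to\infty$.
\end{lemm}

\begin{proof}
We use the following fact: for a fixed finite system of polynomial equations over $\Z$ and all but finitely many $p$, every solution in $\F_p$ lifts to $\Z/p^2\Z$. Indeed, by generic smoothness and Noetherian induction, after inverting some integer $n$ the points of the corresponding scheme are covered by finitely many locally closed subschemes smooth over $\Z[1/n]$. Hensel's lemma applies to each of them.

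Fix $N$ and consider a system of $N$ planar equations. We may assume that $k\leq2N$ and that every vector occurs in some equation. Group the vectors $w_j$ according to the set $J$ of equations in which they occur. The span of each group is generated by two vectors $b_{J,1},b_{J,2}$. Expressing the $w_j$ through them turns the system into
$$\sum_{J\ni i}\bigl(C_{i,J,1}b_{J,1}+C_{i,J,2}b_{J,2}\bigr)=0,\qquad i=1,\ldots,N.$$
This is a solution of a polynomial system, in the unknowns $C$ and $b$, which depends only on $N$ and $k$. For large $p$ it lifts modulo $p^2$.

Lift each $w_j$ as a combination of the lifted vectors $\tilde b_{J,1},\tilde b_{J,2}$. Then the left-hand side of~\eqref{lift} lies in the span of the $b_{J,1},b_{J,2}$ with $J\ni i$, and this span is $E_i$. Thus $\kappa(p)>N$ for all large $p$.
\end{proof}

For $p\geq13$, Lemma~\ref{log} gives $\kappa(p)<p$. So Propositions~\ref{lower} and~\ref{upper} yield both equalities in Theorem~\ref{valency}. The remaining assertions are Lemmas~\ref{log} and~\ref{infty}, and the proof is complete.

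For odd $p$, every $(p+1)$-$DCI$ $p$-group is elementary abelian~\cite{Li98}. Theorem~\ref{valency} therefore extends Li's classification to the largest range in which the answer does not depend on the rank.

\begin{corl}
Let $p\geq13$ be a prime and $p<m<\kappa(p)p^2$. Then a finite $p$-group is an $m$-$DCI$-group if and only if it is elementary abelian. This fails for every $m\geq\kappa(p)p^2$.
\end{corl}

\end{document}
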